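\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcounter{mt}
\renewcommand{\themt}{\Alph{mt}}
\newtheorem{maintheorem}[mt]{Theorem}
\newtheorem{maincorollary}[mt]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathrm{A}(n,\R)}
\newcommand{\Mn}{\mathrm{M}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\LV}{LV}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\GL}{GL}

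\title[Local functionals without polynomiality]{Local functionals on convex functions\\ without polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every continuous local functional on the finite convex functions on $\R^n$ is determined by a linear combination of minors of the Hessian whose coefficients are Radon measures on the space of $1$-jets. No polynomiality is assumed. It follows that polynomial local functionals are sequentially dense among all continuous ones. We classify the translation invariant functionals that vary smoothly under the addition of affine functions, and we describe all rigid motion invariant functionals in terms of functionals in one variable. As an application, we prove the conjecture of Schuhmacher and Wannerer that smooth curvature measures are dense among translation invariant curvature measures.
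\end{abstract}
\maketitle

\section{Introduction}

Let $\Conv(\R^n,\R)$ be the space of finite convex functions on $\R^n$ with the topology of locally uniform convergence, and let $\M(\R^n)$ be the space of complex Radon measures with the weak* topology. A map $\Psi:\Conv(\R^n,\R)\to\M(\R^n)$ is a \emph{local functional} if, for every open set $U$, the measure $\Psi(f)|_U$ depends only on $f|_U$. We denote the space of continuous local functionals by $\LV(\R^n)$ and write $\Psi(f;\phi)=\int\phi\,d\Psi(f)$. Convergence $\Psi_k\to\Psi$ means that $\Psi_k(f;\phi)\to\Psi(f;\phi)$ for every $\phi\in C_c(\R^n)$, uniformly for $f$ in compact sets. This is the compact-to-weak* topology of \cite{Kn1}. We call $\Psi$ invariant under an isometry $g$ if $\Psi(f\circ g;\phi\circ g)=\Psi(f;\phi)$ for all $f$ and $\phi$.

The basic examples come from minors of the Hessian. Let $\Mn$ be the complex span of all minors of a symmetric $(n\times n)$-matrix, including the constant $1$, and fix a basis $m_1,\dots,m_N$. Let $J=\R^n\times\R\times\R^n$, with coordinates $z=(x,t,y)$, and put $\jet f(x)=(x,f(x),\nabla f(x))$. For $P=\sum_ip_im_i\in C(J)\otimes\Mn$, the expression
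\begin{equation}\label{eq:PhiP}
\Phi_P(f)=P(\jet f(x),D^2f(x))\,dx
\end{equation}
extends from $C^2$ functions to an element of $\LV(\R^n)$, see Proposition~\ref{prop:PhiP}.

Knoerr \cite[Theorem~A]{Kn1} proved that every $\Psi\in\LV(\R^n)$ is a valuation, that is,
\begin{equation}\label{eq:valuation}
\Psi(\max(f,h))+\Psi(\min(f,h))=\Psi(f)+\Psi(h)
\end{equation}
whenever $f$, $h$ and $\min(f,h)$ are convex. His classification results concern \emph{polynomial} functionals, for which $\ell\mapsto\Psi(f+\ell)$ is a polynomial of bounded degree on the space $\A$ of affine functions. The translation invariant ones are the $\Phi_P$ with coefficients polynomial in $(t,y)$ and independent of $x$ \cite[Theorem~D]{Kn1}; the case of degree $0$ goes back to \cite{KnMA}. The rigid motion invariant ones are listed in \cite[Theorem~E]{Kn1}. The sequel \cite[Theorems~A and~B]{Kn2} removes translation invariance and gives integral representations and density results for all polynomial functionals. Polynomiality is essential to these proofs, since it provides the homogeneous decomposition and the Goodey--Weil distributions.

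In this article we remove this assumption. Some change in the form of the results is unavoidable. If $V$ is the Cantor function, then the distributional derivative $(V\circ g')'$ defines a translation invariant element of $\LV(\R)$ whose value at $g(s)=s^2/2$ is a singular measure. Our first result shows that \eqref{eq:PhiP} nevertheless describes every continuous local functional, provided that the coefficients are allowed to be measures and the formula is integrated over $\A$. For $\ell=c+\langle v,\cdot\rangle$ we write $d\ell=dc\,dv$.

\begin{maintheorem}\label{thm:symbol}
For every $\Psi\in\LV(\R^n)$ there exist unique Radon measures $\sigma_1,\dots,\sigma_N$ on $J$ such that
\begin{equation}\label{eq:symbol}
\int_{\A}\Psi\big(f+\ell;\xi\circ\jet(f+\ell)\big)\,d\ell=\sum_{i=1}^N\int_J\xi(z)\,m_i(D^2f(x))\,d\sigma_i(z)
\end{equation}
for all convex $f\in C^2(\R^n)$ and all $\xi\in C_c(J)$. These measures determine $\Psi$.
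\end{maintheorem}

We call $\sigma=\sum_i\sigma_im_i$ the \emph{symbol} of $\Psi$. Smoothing the symbol leads to the following characterization, in which $\mathcal P(J)$ denotes the polynomials on $J$.

\begin{maintheorem}\label{thm:density}
A map $\Psi:\Conv(\R^n,\R)\to\M(\R^n)$ is a continuous local functional if and only if $\Phi_{P_k}\to\Psi$ for some sequence $P_k\in\mathcal P(J)\otimes\Mn$. If $\Psi$ is translation invariant, the $P_k$ can be chosen independent of $x$.
\end{maintheorem}

Thus, under the hypotheses of \cite[Theorem~A]{Kn1}, the valuation $\Psi$ is a limit of explicit polynomial ones. Next, we extend \cite[Theorem~D]{Kn1} from polynomial to smooth dependence on $\ell$. The Cantor example shows that some regularity assumption is needed here.

\begin{maintheorem}\label{thm:translation}
Let $\Psi\in\LV(\R^n)$ be translation invariant. The functions $\ell\mapsto\Psi(f+\ell;\phi)$ are smooth for all $f\in\Conv(\R^n,\R)$ and $\phi\in C_c(\R^n)$ if and only if $\Psi=\Phi_P$ for some $P\in C^\infty(J)\otimes\Mn$ independent of $x$. In this case $P$ is unique.
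\end{maintheorem}

For rigid motion invariant functionals we need no additional hypothesis. A rigid motion is a composition of a translation with an element of $G_n$, where $G_n=\mathrm{SO}(n)$ for $n\ge3$ and $G_n=\mathrm O(n)$ for $n\le2$. Let $e_j$ be the $j$th elementary symmetric function of the eigenvalues, and let $A_y$ be the restriction of a quadratic form $A$ to $y^\perp$. At points where $\nabla f\neq0$, set
\[
\kappa_j=\frac{e_j((D^2f)_{\nabla f})}{|\nabla f|^j},\qquad
\beta_j=\frac{e_{j+1}(D^2f)-e_{j+1}((D^2f)_{\nabla f})}{|\nabla f|^j},\qquad 0\le j\le n-1.
\]
The $\kappa_j$ are the elementary symmetric functions of the principal curvatures of the level sets of $f$.

Let $\LV_+\subset\LV(\R)$ consist of the translation invariant functionals that vanish on all nonincreasing functions. We call $\psi\in\LV_+$ \emph{elementary} if
\[
\psi(g)=\big(a(g,g')+b(g,g')g''\big)\,ds\quad\text{for convex }g\in C^2(\R),
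\]
where $a,b\in C^\infty(\R^2)$ have support in $\R\times(0,\infty)$. For such $\psi$, the formula
\[
\Lambda_j\psi(f)=\big(a(f,|\nabla f|)\kappa_j+b(f,|\nabla f|)\beta_j\big)\,dx
\]
defines a rigid motion invariant functional of the form \eqref{eq:PhiP}.

\begin{maintheorem}\label{thm:rigid}
Every $\psi\in\LV_+$ is the limit of a sequence of elementary functionals $\psi_k$, and $\Lambda_j\psi:=\lim_k\Lambda_j\psi_k$ exists in $\LV(\R^n)$ and does not depend on the sequence. A functional $\Psi\in\LV(\R^n)$ is rigid motion invariant if and only if
\[
\Psi(f)=\zeta(f(x))\,dx+\sum_{j=0}^{n-1}\Lambda_j\psi_j(f)
\]
for some $\zeta\in C(\R)$ and $\psi_0,\dots,\psi_{n-1}\in\LV_+$. These are uniquely determined by $\Psi$.
\end{maintheorem}

The one-dimensional data become explicit if we ask for polynomiality under the addition of constants only. The resulting class contains all functionals of \cite[Theorem~E]{Kn1}.

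\begin{maincorollary}\label{cor:explicit}
The rigid motion invariant $\Psi\in\LV(\R^n)$ for which $c\mapsto\Psi(f+c)$ is always a polynomial of degree at most $d$ on $\R$ are precisely the functionals
\[
\Psi(f)=\sum_{i=0}^df^i\Big(c_i\,dx+\sum_{j=0}^{n-1}\Lambda_j\psi_{ij}(f)\Big),\qquad \psi_{ij}(g)=a_{ij}(g')\,ds+(V_{ij}\circ g')'.
\]
Here $c_i\in\C$, the functions $a_{ij},V_{ij}\in C(\R)$ vanish on $(-\infty,0]$, and $V_{ij}$ has locally bounded variation. These data are unique.
\end{maincorollary}

Our last result concerns convex bodies in $\R^{n+1}$. Following Schuhmacher and Wannerer \cite{SW}, a \emph{translation invariant curvature measure} is a weakly continuous map $\Gamma$ from convex bodies to finite complex measures on $\R^{n+1}$ such that $\Gamma(K+x)(E+x)=\Gamma(K)(E)$ for Borel sets $E$, and such that $\Gamma(K)|_U$ depends only on $K\cap U$ for $U$ open. It is \emph{smooth} if
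\[
\Gamma(K;\phi)=c\int_K\phi\,dx+\int_{\mathrm{nc}(K)}\phi(x)\,\omega
\]
for some $c\in\C$ and some smooth translation invariant $n$-form $\omega$ on $\R^{n+1}\times S^n$, where $\mathrm{nc}(K)$ is the normal cycle. The topology is that of uniform convergence of $\Gamma(K;\phi)$ for $K$ in a ball and $\phi$ in a compact subset of $C_0(\R^{n+1})$. The following is \cite[Conjecture~1.2]{SW}. It was known in the degrees of homogeneity $0$, $n-1$, $n$ and $n+1$, see \cite{SW}.

\begin{maintheorem}\label{thm:curvature}
Every translation invariant curvature measure is the limit of a sequence of smooth ones. If it is homogeneous, they can be chosen homogeneous of the same degree.
\end{maintheorem}

The counterpart for area measures was deduced from the polynomial theory in \cite{Kn3}. We use a similar passage from bodies to functions, but the functionals arising from curvature measures are in general not polynomial.

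We do not give an explicit description of the measures that occur as symbols; this question is also left open for polynomial functionals in \cite{Kn2}. In particular, general elements of $\LV_+$ are described only through their symbols and by approximation. Nor do we address the stronger irreducibility conjecture of \cite{SW}.

\subsection{Plan of the article}
Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:symbol} we average $\Psi$ over translations and affine functions. A packing argument shows that the averages take absolutely continuous values on functions with Lipschitz gradient. The classical lamination argument for null Lagrangians (compare \cite{BCO,Dac}) then applies, and Theorems~\ref{thm:symbol} and~\ref{thm:density} follow. Section~\ref{sec:lift} constructs the maps $\Lambda_j$. The remaining results are proved in Section~\ref{sec:class}. Theorems~\ref{thm:translation} and~\ref{thm:curvature} do not depend on Section~\ref{sec:lift}.

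\section{Preliminaries}\label{sec:prelim}

We abbreviate $\Conv_n=\Conv(\R^n,\R)$. We write $B_\delta(x)$ for open balls, $B_\delta=B_\delta(0)$, and $q_A(x)=\frac12\langle Ax,x\rangle$.

\subsection{Convex functions}
A subset of $\Conv_n$ is relatively compact if and only if it is locally uniformly bounded, and it is then locally uniformly Lipschitz. If $C^1$ convex functions converge to a $C^1$ function, their gradients converge locally uniformly. See \cite[Theorems~10.6, 10.9, 25.7]{Roc}. Mollifying and adding $\epsilon|x|^2$ shows that smooth functions with positive definite Hessian are dense.

We call $f\in\Conv_n$ \emph{piecewise quadratic} if $\nabla f$ is Lipschitz and almost every point has a neighborhood on which $f$ is a polynomial of degree at most $2$.

\begin{lemma}\label{lem:pq}
Piecewise quadratic functions are dense in $\Conv_n$.
\end{lemma}
\begin{proof}
Maxima $p$ of finitely many affine functions are dense. The Moreau envelope $(p^*+\frac\lambda2|\cdot|^2)^*$, where $*$ is convex conjugation, has Lipschitz gradient and tends to $p$ as $\lambda\downarrow0$. It is quadratic on each of finitely many polyhedra covering $\R^n$, because conjugation preserves the class of convex piecewise linear-quadratic functions \cite[Theorem~11.14]{RW}.
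\end{proof}

\subsection{Local functionals}
The next lemma is a variant of results in \cite[Section~3]{Kn1}.

\begin{lemma}\label{lem:BS}
Let $(\Psi_k)$ be a Cauchy sequence in $\LV(\R^n)$, let $\cC\subset\Conv_n$ be compact, and let $B$ be a ball. Equip $C_c(B)$ with the supremum norm. Then
\[
\sup_k\sup_{f\in\cC}|\Psi_k(f)|(B)<\infty.
\]
The sequence converges in $\LV(\R^n)$, and $\Psi_k(f;\phi)$ converges uniformly for $f\in\cC$ and $\phi$ in any totally bounded subset of $C_c(B)$. Moreover, every $\Psi\in\LV(\R^n)$ is jointly continuous as a function on $\Conv_n\times C_c(B)$.
\end{lemma}
\begin{proof}
The bound follows from the Banach--Steinhaus theorem on $C_0(B)$. Hence the pointwise limit takes values in $\M(\R^n)$. It is local, and it is continuous because $\Conv_n$ is metrizable and the convergence is uniform on compact sets. The other claims follow from the bound, the last one by taking a constant sequence.
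\end{proof}

\begin{proposition}\label{prop:PhiP}
For $P=\sum p_im_i\in C(J)\otimes\Mn$ there is a unique $\Phi_P\in\LV(\R^n)$ satisfying \eqref{eq:PhiP} on $C^2$ functions. It has the following properties.
\begin{enumerate}
\item Formula \eqref{eq:PhiP} holds on every open set on which $\nabla f$ is locally Lipschitz.
\item For $\cC\subset\Conv_n$ compact and a ball $B$, there are $C>0$ and a compact set $Z\subset J$, independent of $P$, with $|\Phi_P(f)|(B)\le C\max_i\sup_Z|p_i|$ for $f\in\cC$.
\item If $n=1$, $P=a(t,y)+b(t,y)A$, and $g$ is piecewise affine, then
\[
\Phi_P(g)=a(g,g')\,ds+\sum_s\Big(\int_{g'(s-)}^{g'(s+)}b(g(s),r)\,dr\Big)\delta_s.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Each $m_i(D^2f)\,dx$ is the pullback of a constant $n$-form $\tau_i$ under $x\mapsto(x,\nabla f(x))$. By \cite[Section~4.2]{Kn1}, integration of $\sum p_i(x,f(x),y)\tau_i$ over Fu's differential cycle \cite{Fu} is a continuous local functional. This gives existence, and uniqueness follows by density. Properties (1) and (3) follow by mollifying the function. For (2), let $\cC'$ be a compact set containing the mollifications at scales at most $1$ of all elements of $\cC$. For smooth $f\in\cC'$, the estimate follows from Lemma~\ref{lem:BS} applied to the $\Phi_{m_i}$. It extends to $\cC$ because the total variation on an open set is weak* lower semicontinuous.
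\end{proof}

\subsection{Minors}
The first lemma is a form of the classical description of Hessian null Lagrangians, compare \cite{BCO}.

\begin{lemma}\label{lem:rankone}
Let $F$ be a continuous function on the positive semidefinite matrices such that $s\mapsto F(A+s\,v\otimes v)$ is affine on $[0,\infty)$ for all $A\geq0$ and $v\in\R^n$. Then $F$ is the restriction of an element of $\Mn$.
\end{lemma}
\begin{proof}
The symmetric matrices have a basis of the form $v_i\otimes v_i$. In the corresponding coordinates, $F$ is separately affine near each positive definite matrix. Hence $F$ is locally a polynomial, and by connectedness and continuity it is a polynomial.

The polynomials that are affine in all directions $v\otimes v$ form a $\GL(n)$-submodule for the action $A\mapsto g^TAg$. This submodule is generated by its highest weight vectors. By \cite[Theorem~5.7.3]{GW}, these are multiples of products $\Delta_1^{k_1}\cdots\Delta_n^{k_n}$ of leading principal minors. Such a product has degree $\sum k_i$ in $A_{11}$, so $\sum k_i\le1$ and the product lies in $\Mn$. By the Cauchy--Binet formula, $\Mn$ is a submodule, which proves the claim.
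\end{proof}

\begin{lemma}\label{lem:invariants}
Let $u$ be a unit vector. The polynomials $e_j(A_u)$ and $e_{j+1}(A)-e_{j+1}(A_u)$, $0\le j\le n-1$, form a basis of the elements of $\Mn$ that are invariant under the stabilizer of $u$ in $G_n$.
\end{lemma}
\begin{proof}
They are invariant, and evaluation on diagonal matrices shows that they are independent. The degrees $0$ and $n$ are clear, so it suffices to show that the invariants $m$ of degree $1\le k\le n-1$ form a space of dimension at most $2$.

By diagonalization and multi-affinity in the eigenvalues, $m$ is determined by its values on orthogonal projections of rank $k$. Take an orthonormal basis $u_1,\dots,u_n=u$ and put $\Pi=\sum_{i<k}u_i\otimes u_i$. Under the stabilizer, each such projection is conjugate to $\Pi+v\otimes v$ with $v\in\operatorname{span}(u_k,u_n)$. Since $m(\Pi)=0$, the function $m(\Pi+v\otimes v)=Dm(\Pi)[v\otimes v]$ is a quadratic form in $v$. The stabilizer contains a diagonal matrix reversing $u_k$, so this form has no mixed term.
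\end{proof}

\section{The symbol of a local functional}\label{sec:symbol}

Throughout this section, $\Psi\in\LV(\R^n)$ is fixed.

\subsection{Averaging over translations and affine functions}
Put $f_{w,\ell}=f(\cdot-w)+\ell$. For $\xi\in C_c(J)$, $f\in\Conv_n\cap C^1$ and $\phi\in C_c(\R^n)$, define
\[
\Psi_\xi(f;\phi)=\int_{\R^n}\int_{\A}\Psi\big(f_{w,\ell};\,\phi(\cdot-w)\,(\xi\circ\jet f_{w,\ell})\big)\,d\ell\,dw.
\]
By Lemma~\ref{lem:BS}, the integrand is continuous in $(f,w,\ell)$. It vanishes for $(w,\ell)$ outside a compact set that depends only on $\supp\xi$, on $\supp\phi$, and on bounds for $f$ and $\nabla f$ on $\supp\phi$. Thus $\Psi_\xi(f;\phi)$ is a Radon measure in each of the variables $\phi$ and $\xi$, and $\Psi_\xi$ is a continuous local functional on $\Conv_n\cap C^1$. A change of variables gives
\begin{equation}\label{eq:invariance}
\Psi_\xi(f_{w,\ell};\phi(\cdot-w))=\Psi_\xi(f;\phi).
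\end{equation}

We do not know at this point that $\Psi_\xi$ extends to all of $\Conv_n$, so the classification in \cite{KnMA} cannot be applied. The following estimate is the key step.

\begin{proposition}\label{prop:ac}
If $f\in\Conv_n$ has Lipschitz gradient, then $\Psi_\xi(f)$ is absolutely continuous.
\end{proposition}
\begin{proof}
Let $L>0$ be a Lipschitz constant of $\nabla f$. We show that $|\Psi_\xi(f)|(B_\delta(x_0))\le C\delta^n$ for all $x_0$ and $0<\delta\le1$, where $C$ depends only on $\Psi$, $\xi$ and $L$. By \eqref{eq:invariance} we may assume that $x_0=0$ and $0\le f(x)\le\frac L2|x|^2$. The function
\[
\tau(w,\ell)=|\Psi(f_{w,\ell})|(B_\delta(w))
\]
is lower semicontinuous. There is a compact set $E\subset\R^n\times\A$, depending only on $\xi$ and $L$, such that
\[
|\Psi_\xi(f)|(B_\delta)\le\|\xi\|_\infty\int_E\tau.
\]

We now place many copies of $f|_{B_\delta}$ in a single convex function. The set $\mathcal G=4\delta\mathbb Z^n\cap[-1,1]^n$ has at least $(4\delta)^{-n}$ elements. For $p\in[-1,1]^n$ consider the affine function $\lambda_p(x)=L(|x|^2-|x-p|^2)$. Then
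\[
-L|x-p|^2\le f_{p,\lambda_p}(x)-L|x|^2\le-\tfrac L2|x-p|^2.
\]
Let $h=\max_{p\in\mathcal G}f_{p,\lambda_p}$, so that $0\le h\le L|x|^2$. If $p\ne p'$ belong to $\mathcal G$ and $x\in B_\delta(p)$, then $|x-p'|\ge3\delta$. The displayed inequalities therefore give $h=f_{p,\lambda_p}$ on $B_\delta(p)$.

The maps $\Theta_p(w,\ell)=(w+p,\ell+\lambda_p(\cdot-w))$ are measure preserving homeomorphisms, and $E'=\bigcup_{p\in[-1,1]^n}\Theta_p^{-1}(E)$ is compact. The balls $B_\delta(w+p)$, $p\in\mathcal G$, are disjoint. By locality, for $(w,\ell)\in E'$,
\[
\sum_{p\in\mathcal G}\tau(\Theta_p(w,\ell))\le|\Psi(h_{w,\ell})|(B_{\sqrt n+1}(w))\le C'.
\]
Here $C'$ is provided by Lemma~\ref{lem:BS}, since the $h_{w,\ell}$ lie in a compact set depending only on $L$ and $E'$. Integrating over $E'$ yields $(4\delta)^{-n}\int_E\tau\le C'\vol(E')$.
\end{proof}

\begin{proposition}\label{prop:average}
There are Radon measures $\sigma_i$ on $J$ such that $\Psi_\xi(f)=\sum_i\sigma_i(\xi)\Phi_{m_i}(f)$ for all $\xi\in C_c(J)$ and $f\in\Conv_n\cap C^1$.
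\end{proposition}
\begin{proof}
By \eqref{eq:invariance}, the measure $\Psi_\xi(q_A)$ is translation invariant for $A\ge0$. Write it as $F_\xi(A)\,dx$. The function $F_\xi$ is continuous. By locality, \eqref{eq:invariance} and Proposition~\ref{prop:ac},
\begin{equation}\label{eq:pq}
\Psi_\xi(f)=F_\xi(D^2f)\,dx\quad\text{for piecewise quadratic }f.
\end{equation}

Fix $s>0$, $0<\theta<1$ and $v\ne0$. Let $b$ be the $1$-periodic function equal to $s$ on $[0,\theta)$ and to $0$ on $[\theta,1)$. Define $g_k$ by $g_k''=b(k\,\cdot)$ and $g_k(0)=g_k'(0)=0$. The piecewise quadratic functions $q_A+g_k(\langle v,\cdot\rangle)$ converge to $q_{A+\theta s\,v\otimes v}$. Passing to the weak* limit in \eqref{eq:pq} gives
\[
F_\xi(A+\theta s\,v\otimes v)=\theta F_\xi(A+s\,v\otimes v)+(1-\theta)F_\xi(A).
\]
By Lemma~\ref{lem:rankone}, $F_\xi=\sum_i\sigma_i(\xi)m_i$. Each coefficient is a fixed linear combination of finitely many values $F_\xi(A)$ with $A\ge0$, so it is a Radon measure in $\xi$. The asserted identity holds for piecewise quadratic $f$ by \eqref{eq:pq} and Proposition~\ref{prop:PhiP}(1), and in general by Lemma~\ref{lem:pq} and continuity.
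\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
Let $f\in\Conv_n\cap C^2$. For $\Xi\in C_c(J\times\R^n)$ we have
\begin{equation}\label{eq:Xi}
\begin{split}
&\iint\Psi\big(f_{w,\ell};\,\Xi(\jet f_{w,\ell}(\cdot),\cdot-w)\big)\,d\ell\,dw\\
&\qquad=\sum_i\iint\Xi(z,x')\,m_i(D^2f(x'))\,d\sigma_i(z)\,dx'.
\end{split}
\end{equation}
Indeed, both sides are Radon measures in $\Xi$, and they agree on products $\xi(z)\phi(x')$ by Proposition~\ref{prop:average}.

Take $\Xi(z,x')=\xi(z)\eta(x-x')$ with $\eta\in C_c(\R^n)$. Then \eqref{eq:Xi} says that the two sides of \eqref{eq:symbol}, evaluated at $f(\cdot-w)$, have the same integral against $\eta(w)\,dw$. Both are continuous in $w$, so they agree at $w=0$. This proves \eqref{eq:symbol}.

For $f=q_A$, formula \eqref{eq:symbol} determines $\sum_im_i(A)\sigma_i$ for every $A\ge0$, and hence each $\sigma_i$. Conversely, $(x,\ell)\mapsto\jet(f+\ell)(x)$ is a homeomorphism $\R^n\times\A\to J$. We may thus choose $\xi$ so that the left side of \eqref{eq:symbol} is $\int\eta(\ell)\Psi(f+\ell;\phi)\,d\ell$, for any $\eta\in C_c(\A)$ and $\phi\in C_c(\R^n)$. By continuity, the symbol determines $\Psi$ on $C^2$ functions, and so on $\Conv_n$.
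\end{proof}

\subsection{Approximation}
Choose probability densities $\alpha\in C_c^\infty(\R^n)$ and $\chi\in C_c^\infty(\R)$, and let $\alpha_\epsilon=\epsilon^{-n}\alpha(\cdot/\epsilon)$ and $\chi_\epsilon=\epsilon^{-1}\chi(\cdot/\epsilon)$. For $0<\epsilon\le1$ put $\rho_\epsilon(x,t,y)=\alpha_\epsilon(x)\chi_\epsilon(t)\alpha_{\epsilon^2}(y)$, and define $\sigma^\epsilon\in C^\infty(J)\otimes\Mn$ by
\[
\sigma^\epsilon(z)=\sum_im_i\int_J\rho_\epsilon(z'-z)\,d\sigma_i(z').
\]

\begin{proposition}\label{prop:approx}
We have $\Phi_{\sigma^\epsilon}\to\Psi$ as $\epsilon\to0$. If $\Psi$ is translation invariant, then $\sigma^\epsilon$ is independent of $x$. If $\Psi$ is rigid motion invariant and $\alpha$ is radial, then in addition $\sigma^\epsilon(t,gy,gAg^T)=\sigma^\epsilon(t,y,A)$ for $g\in G_n$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:Xi} to $\Xi(z,x')=\phi(x')\rho_\epsilon(z-\jet f(x'))$. With $\ell=c+\langle v,\cdot\rangle$, this gives
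\begin{equation}\label{eq:regularization}
\Phi_{\sigma^\epsilon}(f;\phi)=\iint\alpha_\epsilon(w)\alpha_{\epsilon^2}(v)\,\Psi\big(f_{w,\ell};\phi(\cdot-w)\,(\chi_\epsilon\circ\ell)\big)\,d\ell\,dw.
\end{equation}
Both sides are continuous in $f$, so this holds on all of $\Conv_n$.

For $x$ in a bounded set and $v\in\supp\alpha_{\epsilon^2}$, the difference $\chi_\epsilon(\ell(x))-\chi_\epsilon(c)$ is bounded independently of $\epsilon$ and vanishes unless $|c|\le C\epsilon$. By Lemma~\ref{lem:BS}, replacing $\chi_\epsilon\circ\ell$ by $\chi_\epsilon(c)$ changes \eqref{eq:regularization} by $O(\epsilon)$, uniformly for $f$ in a compact set. What remains is an average of $\Psi(f_{w,\ell};\phi(\cdot-w))$ over $(w,\ell)=O(\epsilon)$. By joint continuity it tends to $\Psi(f;\phi)$, uniformly on compact sets.

A change of variables in \eqref{eq:regularization} shows that $\Phi_{\sigma^\epsilon}$ inherits the stated invariances from $\Psi$. Evaluating on convex quadratic polynomials gives the corresponding properties of $\sigma^\epsilon$.
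\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Limits of sequences in $\LV(\R^n)$ belong to $\LV(\R^n)$ by Lemma~\ref{lem:BS}. Conversely, let $\Psi\in\LV(\R^n)$. Choose $P_k\in\mathcal P(J)\otimes\Mn$ whose coefficients differ from those of $\sigma^{1/k}$ by at most $1/k$ on $\{|z|\le k\}$. In the translation invariant case, choose them independent of $x$. Then $\Phi_{P_k}\to\Psi$ by Propositions~\ref{prop:PhiP}(2) and~\ref{prop:approx}.
\end{proof}

\section{Construction of rigid motion invariant local functionals}\label{sec:lift}

To define $\Lambda_j$ on all of $\LV_+$, we need to bound $\Lambda_j\psi$ in terms of the values of $\psi$, without reference to the size of the coefficients $a$ and $b$.

In the first two subsections we fix a ball $B$, a number $R>0$, and a smooth function $f$ with $D^2f>0$ such that $|f|<R$ and $|\nabla f|<R$ on $\overline B$. Put $r=|\nabla f|$ and $\cR=[-R,R]\times[0,R]$. We also denote the coordinates on $\cR$ by $(t,r)$. In integrals over $\R^n$, functions on $\cR$ are evaluated at $(f(x),|\nabla f(x)|)$.

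A real continuous function on $\cR$ is \emph{admissible} if it vanishes for $r\le\delta$, for some $\delta>0$. For a pair $\omega=(a,b)$ of admissible functions and $\phi\in C_c^\infty(B)$, set
\[
I_j(\omega;\phi)=\int\phi\,(a\kappa_j+b\beta_j)\,dx.
\]
For a smooth function $F$ on $\cR$ we write $dF=(r\,\partial_tF,\partial_rF)$.

\subsection{Curvatures of level sets}
The functions $\kappa_j$ and $\beta_j$ are nonnegative, since $r^j\kappa_j$ and $r^j\beta_j$ are sums of principal minors of $D^2f$ in a suitable orthonormal basis. The function $f$ has at most one critical point $x_0$. Near it, $\kappa_j$ and $\beta_j$ are $O(|x-x_0|^{-j})$, so they are locally integrable.

Away from $x_0$, let $u=\nabla f/r$, $\Pi=I-u\otimes u$ and $M=Du=\Pi D^2f/r$. Then $\kappa_j=e_j(M)$, $\kappa_n:=\det M=0$, and $Mu=\Pi\nabla r/r$.

The map $x\mapsto x+u(x)$ is injective. To see this, suppose that $x+u(x)=x'+u(x')$ and $f(x)\le f(x')$. Then $x'$ is the unique point of the convex set $\{f\le f(x')\}$ nearest to $x'+u(x')$, and $x$ is a point of this set at the same distance. Since $\det(I+M)=\sum_j\kappa_j$, we obtain
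\begin{equation}\label{eq:steiner}
\sum_{j=0}^{n-1}\int_B\kappa_j\,dx\le\vol(B+B_1).
\end{equation}

We use the Newton tensors $T_j$ of $M$, compare \cite{Rei}. They are given by $T_{-1}=0$ and $T_j=\kappa_jI-T_{j-1}M$. They commute with $M$ and satisfy $\tr(T_jM)=(j+1)\kappa_{j+1}$. Since $\sum_js^jT_j$ is the adjugate of the Jacobian of $x+su(x)$, Piola's identity gives
\begin{equation}\label{eq:piola}
\dv(T_jw)=\tr(T_jDw)\quad\text{for every smooth vector field }w.
\end{equation}
Let $X_j=T_ju$ and $Q_j=T_{j-1}\Pi$. Then $Q_0=0$. For $j\ge1$, the matrix $Q_j$ is the $(j-1)$st Newton tensor of the shape operator $M|_{u^\perp}$, extended by $Q_ju=0$. In particular, it is symmetric and $0\le Q_j\le\kappa_{j-1}I$. We have
\begin{equation}\label{eq:X}
\begin{aligned}
X_j&=\kappa_ju-Q_j\nabla r/r,&\dv X_j&=(j+1)\kappa_{j+1},\\
\langle X_j,\nabla f\rangle&=r\kappa_j,&\langle X_j,\nabla r\rangle&=\beta_j.
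\end{aligned}
\end{equation}
The first three identities follow from the recursion and \eqref{eq:piola}. For the last, use $\nabla r=(D^2f)u$ and expand $\det(I+sD^2f/r)$ in block form with respect to $u^\perp\oplus\R u$. The coefficient of $s^{j+1}$ is
\[
r^{-j-1}e_{j+1}(D^2f)=\kappa_{j+1}+r^{-1}\kappa_j\langle u,\nabla r\rangle-r^{-2}\langle Q_j\nabla r,\nabla r\rangle,
\]
which is the required identity.

The tangential part of $X_j$ is not controlled by \eqref{eq:steiner}. We remove it by a second integration by parts, modeled on Rumin's differential \cite{Rum} as used for valuations in \cite{BB}. For admissible $F$ and $r>0$, put
\[
\widetilde F(t,r)=r\int_r^RF(t,\rho)\,\frac{d\rho}{\rho^2}=\int_1^{R/r}F(t,\lambda r)\,\frac{d\lambda}{\lambda^2}.
\]
Then $|\widetilde F|\le\sup|F|$ and $\widetilde F-r\partial_r\widetilde F=F$.

\begin{lemma}\label{lem:exact}
For $\phi\in C_c^\infty(B)$ there is a constant $C=C(n,\phi)$ such that every smooth admissible $F$ satisfies
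\[
|I_j(dF;\phi)|\le C\sum_{i=0}^{n-1}\int_{\supp\phi}(|F|+|\widetilde F|)\,\kappa_i\,dx.
\]
\end{lemma}
\begin{proof}
Write $\phi_u=\langle\nabla\phi,u\rangle$ and $Y=\langle Q_j\nabla r,\nabla\phi\rangle/r$. By \eqref{eq:X},
\[
I_j(dF;\phi)=\int\phi\,\langle X_j,\nabla(F(f,r))\rangle\,dx=-\int F\big((j+1)\kappa_{j+1}\phi+\kappa_j\phi_u-Y\big)\,dx.
\]
We have $D(\Pi\nabla\phi)=\Pi D^2\phi-u\otimes(M^T\nabla\phi)-\phi_uM$. Hence \eqref{eq:piola} gives
\[
\dv(Q_j\nabla\phi)=\tr(Q_jD^2\phi)-Y-j\kappa_j\phi_u.
\]
Since $Q_j\nabla f=0$, it follows that
\[
\dv(\widetilde FQ_j\nabla\phi)=-FY+\widetilde F\big(\tr(Q_jD^2\phi)-j\kappa_j\phi_u\big).
\]
The flux of $\widetilde FQ_j\nabla\phi$ through $\partial B_\delta(x_0)$ is $O(\delta^{n-j})$ and tends to zero. Therefore
\[
\int FY\,dx=\int\widetilde F\big(\tr(Q_jD^2\phi)-j\kappa_j\phi_u\big)\,dx.
\]
Inserting this into the first identity and using the bound on $Q_j$ proves the claim.
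\end{proof}

\subsection{A comparison principle}
A \emph{staircase} is a path $\gamma$ in $\cR\cap\{r>0\}$ made of finitely many segments with directions $(1,0)$ or $(0,1)$. A single point counts as a staircase. Put $ds=dt/r$, and call $|\gamma|=\int_\gamma ds$ the duration of $\gamma$. For an admissible pair $\omega=(a,b)$, let
\[
\int_\gamma\omega=\int_\gamma a\,ds+b\,dr,\qquad[\omega]=\sup_{|\gamma|\le1}\Big|\int_\gamma\omega\Big|.
\]
If $\gamma$ runs from $p$ to $q$, then $\int_\gamma dF=F(q)-F(p)$. The next proof uses a value function, as in dynamic programming.

\begin{lemma}\label{lem:comparison}
For $0\le\phi\in C_c^\infty(B)$ there is a constant $C=C(n,B,\phi)$ with $|I_j(\omega;\phi)|\le C[\omega]$ for all admissible pairs $\omega$.
\end{lemma}
\begin{proof}
Let $\eta=[\omega]$, and suppose that $a=b=0$ for $r\le\delta$. Define
\[
F(q)=\sup\Big\{\int_\gamma\omega-\eta|\gamma|:\gamma\text{ is a staircase ending at }q\Big\}.
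\]
Every staircase splits into at most $|\gamma|+1$ pieces of duration at most $1$, so $0\le F\le\eta$. Also $F=0$ for $r\le\delta$. Extend $F$, $a$ and $b$ by zero to $\R^2$. Appending a segment to a staircase shows that, in $[-R,R]\times(-\infty,R]$,
\begin{align*}
F(t',r)-F(t,r)&\ge\int_t^{t'}\frac{a(\tau,r)-\eta}{\max(r,\delta)}\,d\tau&&(t\le t'),\\
F(t,r')-F(t,r)&\ge\int_r^{r'}b(t,\rho)\,d\rho&&(r\le r').
\end{align*}
In particular, $F+c(t+r)$ is nondecreasing in both variables on this set for large $c$, so $F$ is Lebesgue measurable.

Let $\epsilon>0$. Mollifying at a sufficiently small scale gives a smooth admissible $F_\epsilon$ with $0\le F_\epsilon\le\eta$ and
\[
r\,\partial_tF_\epsilon\ge a-\eta-\epsilon,\qquad\partial_rF_\epsilon\ge b-\epsilon
\]
on the compact set $(f,r)(\overline B)\subset(-R,R)\times[0,R)$. Since $\phi,\kappa_j,\beta_j\ge0$,
\[
I_j(\omega;\phi)\le I_j(dF_\epsilon;\phi)+\eta\int\phi\kappa_j\,dx+\epsilon\int\phi(\kappa_j+\beta_j)\,dx.
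\]
The first two terms are at most $C\eta$ by Lemma~\ref{lem:exact} and \eqref{eq:steiner}. Let $\epsilon\to0$, and apply the same argument to $-\omega$.
\end{proof}

\subsection{Extension of the maps $\Lambda_j$}
Let $\cC_R$ be the compact set of all $g\in\Conv_1$ with $|g(0)|\le R$ and $0\le g'\le R$. Define
\[
S_R(\psi)=\sup_{g\in\cC_R}|\psi(g)|((-2,2)),\qquad W_R(\psi)=\sup_{g\in\cC_R}\sup_\theta|\psi(g;\theta)|,
\]
where $\theta$ ranges over the real $1$-Lipschitz functions vanishing outside $(-2,2)$. Note that $W_R\le2S_R$.

\begin{proposition}\label{prop:estimate}
Let $\cC\subset\Conv_n$ be compact and $0\le\phi\in C_c^\infty(\R^n)$. There are $R,C>0$ such that, for all $f\in\cC$ and all elementary $\psi$ with real coefficients,
\[
\int\phi\,d|\Lambda_j\psi(f)|\le CS_R(\psi),\qquad|\Lambda_j\psi(f;\phi)|\le C\sqrt{S_R(\psi)W_R(\psi)}.
\]
\end{proposition}
\begin{proof}
Take a ball $B\supset\supp\phi$. For $R$ large, every element of $\cC$ is a limit of functions $f$ as in the preceding subsections. By continuity and lower semicontinuity, it suffices to treat such $f$. Let $\omega=(a,b)$ be the coefficients of $\psi$, and abbreviate $S=S_R(\psi)$, $W=W_R(\psi)$.

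Let $\gamma$ be a staircase from $p$ to $q$ of duration $l\le1$. It determines a piecewise affine $g\in\cC_R$ as follows. On $[0,l]$, the pair $(g,g')$ traverses $\gamma$, with vertical segments corresponding to kinks. On $(-\infty,0]$ and $[l,\infty)$, the function $g$ is affine, with slopes equal to the $r$-coordinates of $p$ and $q$. Proposition~\ref{prop:PhiP}(3) gives $\psi(g)([0,l])=\int_\gamma\omega$.

Split each kink of $g$ into many small kinks that are very close to each other. By the same formula, this yields functions in $\cC_R$ for which the total variation of $\psi$ on $(-2,2)$ is at least $\int_\gamma|a|\,ds+|b|\,dr$, up to an arbitrarily small error. Thus $[(|a|,|b|)]\le S$, and the first estimate follows from Lemma~\ref{lem:comparison}.

For the second estimate, consider the smooth admissible functions
\[
H(t,r)=\int_0^1(1-s)\,a(t+rs,r)\,ds,\qquad H^-(t,r)=\int_{-1}^0(1+s)\,a(t+rs,r)\,ds.
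\]
Evaluating $\psi$ on affine functions shows that $|H|\le S$ on $\cR$. Testing $\psi(g)$ with $\theta=\max(0,1-\dist(\cdot,[0,l]))$ gives
\begin{equation}\label{eq:H}
\Big|H^-(p)+\int_\gamma\omega+H(q)\Big|\le W.
\end{equation}
For the staircase consisting of $p$ alone, this reads $|H^-(p)+H(p)|\le W$. Hence $[\omega+dH]\le2W$, and Lemma~\ref{lem:comparison} yields
\begin{equation}\label{eq:part1}
|I_j(\omega+dH;\phi)|\le CW.
\end{equation}

It remains to estimate $I_j(dH;\phi)$. Put $h(s)=H(g(s),g'(s))$ and $\theta_s=\theta\,1_{(-\infty,s]}$. Applying \eqref{eq:H} to initial parts of $\gamma$ gives $|h(s)+\psi(g;\theta_s)|\le W$ for almost every $s\in(0,l)$. Multiply by $\operatorname{sign}h(s)$ and integrate. The function $\int_0^l\operatorname{sign}h(s)\,\theta_s\,ds$ is $1$-Lipschitz and vanishes outside $(-1,1)$, so
\[
\int_\gamma|H|\,ds\le2W.
\]
For $\lambda\ge1$, the map $(t,r)\mapsto(t,\lambda r)$ sends the part of $\gamma$ where $\lambda r\le R$, if nonempty, to a staircase. It divides $ds$ by $\lambda$. The last estimate applies to this staircase too, and so
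\[
\int_\gamma|\widetilde H|\,ds\le\int_1^\infty\min(2\lambda W,S)\,\frac{d\lambda}{\lambda^2}\le2\sqrt{2SW}.
\]

Choose $0\le\phi_1\in C_c^\infty(B)$ equal to $1$ on $\supp\phi$, and admissible cutoffs $0\le\chi_k(r)\uparrow1_{\{r>0\}}$. Apply Lemma~\ref{lem:comparison} to $\phi_1$ and the pairs $(\chi_k(|H|+|\widetilde H|),0)$. Monotone convergence and $W\le2S$ give
\[
\int_{\supp\phi}(|H|+|\widetilde H|)\kappa_i\,dx\le C\sqrt{SW},\qquad0\le i\le n-1.
\]
By Lemma~\ref{lem:exact}, $|I_j(dH;\phi)|\le C\sqrt{SW}$. Together with \eqref{eq:part1}, this proves the second estimate.
\end{proof}

\begin{proposition}\label{prop:extension}
Elementary functionals are sequentially dense in $\LV_+$. If elementary $\psi_k$ converge to $\psi$, then $\Lambda_j\psi_k$ converges to a rigid motion invariant element $\Lambda_j\psi\in\LV(\R^n)$ that depends only on $\psi$.
\end{proposition}
\begin{proof}
Let $\psi\in\LV_+$. Near any compact subset of $\{g'<0\}$, a convex $g\in C^2(\R)$ agrees with a nonincreasing convex function. By \eqref{eq:symbol}, the symbol of $\psi$ therefore vanishes on $\{y<0\}$. Apply Proposition~\ref{prop:approx} with $\supp\alpha\subset[-2,-1]$. Then $\sigma^\epsilon$ is supported in $\{y\ge\epsilon^2\}$, so $\Phi_{\sigma^\epsilon}$ is elementary.

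Now let $\psi_k\to\psi$ with $\psi_k$ elementary. Treating real and imaginary parts separately, we may assume that the coefficients are real. By Lemma~\ref{lem:BS} and the Arzel\`a--Ascoli theorem, $S_R(\psi_k)$ is bounded and $W_R(\psi_k-\psi_{k'})\to0$ for each $R$. By Proposition~\ref{prop:estimate}, the sequence $\Lambda_j\psi_k(f;\phi)$ is uniformly Cauchy on compact sets for $0\le\phi\in C_c^\infty(\R^n)$. The total variation bound in the same proposition extends this to all $\phi\in C_c(\R^n)$. Thus the limit exists by Lemma~\ref{lem:BS}, and it is rigid motion invariant. Interlacing two sequences shows that it depends only on $\psi$.
\end{proof}

\section{Classification results}\label{sec:class}

\subsection{Translation invariant local functionals}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
We have $\Phi_P(f+\ell)=\Phi_{P^\ell}(f)$, where $P^\ell(x,t,y)=P(x,t+\ell(x),y+\nabla\ell)$. If $P$ is smooth, then $\ell\mapsto P^\ell$ is a smooth map into $C(J)\otimes\Mn$ with the topology of locally uniform convergence. By Proposition~\ref{prop:PhiP}(2), the function $\ell\mapsto\Phi_P(f+\ell;\phi)$ is smooth.

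Conversely, assume the smoothness condition and fix $A\ge0$. Apply the Banach--Steinhaus theorem repeatedly to difference quotients. This shows that every derivative of $\ell\mapsto\Psi(q_A+\ell)$ is a weak* continuous family of Radon measures, with locally uniformly bounded total variation. Consequently, all distributional derivatives in $(c,v)$ of the measure $\Psi(q_A+\ell)(dx)\,d\ell$ on $\R^n\times\A$ are Radon measures.

By \eqref{eq:symbol}, $\sum_im_i(A)\sigma_i$ is the image of this measure under the volume preserving diffeomorphism
\[
(x,c,v)\mapsto(x,\,q_A(x)+c+\langle v,x\rangle,\,Ax+v).
\]
This map takes $\partial_c$ to $\partial_t$ and $\partial_{v_k}$ to $\partial_{y_k}+x_k\partial_t$. Varying $A$, we see that all derivatives of the $\sigma_i$ in $(t,y)$ are Radon measures. The derivatives in $x$ vanish, because $\sigma^\epsilon\,dz\to\sigma$ and $\sigma^\epsilon$ is independent of $x$. By the Sobolev embedding theorem, $\sigma=P\,dz$ with $P$ smooth and independent of $x$. A change of variables in \eqref{eq:symbol} shows that $\Phi_P$ also has symbol $P\,dz$. Theorem~\ref{thm:symbol} now gives $\Psi=\Phi_P$, as well as the uniqueness of $P$.
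\end{proof}

\begin{remark}\normalfont
If $\Psi\in\LV(\R^n)$ is polynomial of degree at most $d$, the same computation shows that the derivatives of $\sigma_i$ in $(t,y)$ of order $d+1$ vanish. Then $\sigma_i$ is a polynomial in $(t,y)$ whose coefficients are measures in $x$, and the integration over $\ell$ in \eqref{eq:symbol} can be removed by continuity. In this way Theorem~\ref{thm:symbol} recovers the representations in \cite[Theorem~D]{Kn1} and \cite[Theorem~A]{Kn2}.
\end{remark}

\subsection{Rigid motion invariant local functionals}
We recover the $\psi_j$ by evaluation on radial functions, a device familiar from the Hadwiger theorem on convex functions \cite{CLM}.

\begin{lemma}\label{lem:inversion}
Let $\theta\in C_c(\R)$ and let $\cC\subset\Conv_1$ be compact. There are a compact set $\cC'\subset\Conv_n$ and functions $\phi_{ij}\in C_c(\R^n)$ such that, whenever $\Psi=\sum_j\Lambda_j\psi_j$ with $\psi_j\in\LV_+$,
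\[
\sup_{g\in\cC}|\psi_j(g;\theta)|\le\sum_{i=1}^n\sup_{f\in\cC'}|\Psi(f;\phi_{ij})|.
\]
\end{lemma}
\begin{proof}
Let $I$ be a compact interval containing $\supp\theta$ in its interior. For $g\in\cC$ put $\hat g=g+\dist(\cdot,I)^2$ and
\[
g^\uparrow(s)=\min_{s'\ge s}\hat g(s'),\qquad g^\downarrow(s)=\min_{s'\le s}\hat g(s').
\]
These functions are convex, their maximum is $\hat g$, their minimum is constant, and $g^\downarrow$ is nonincreasing. By locality and \eqref{eq:valuation}, $\psi_j(g;\theta)=\psi_j(g^\uparrow;\theta)$. The functions $g^\uparrow$ form a relatively compact set. We may therefore assume that all $g\in\cC$ are nondecreasing.

Let $\varrho>0$ and $\vartheta\in C_c((-\varrho,\infty))$. If $g$ is smooth, then $f(x)=g(|x|-\varrho)$ satisfies $\kappa_j=\binom{n-1}j|x|^{-j}$ and $\beta_j=g''\kappa_j$ wherever $x\ne0$ and $\nabla f\ne0$. Put $c_j=\binom{n-1}j\mathcal H^{n-1}(S^{n-1})$. For elementary $\psi_j$, polar coordinates give
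\[
\Psi\big(g(|\cdot|-\varrho);\vartheta(|\cdot|-\varrho)\big)=\sum_{j=0}^{n-1}c_j\,\psi_j\big(g;(\cdot+\varrho)^{n-1-j}\vartheta\big).
\]
By approximation, this holds for all nondecreasing $g\in\Conv_1$ and all $\psi_j\in\LV_+$.

Choose $0<\varrho_1<\dots<\varrho_n$ with $\supp\theta\subset(-\varrho_1,\infty)$. Inverting a Vandermonde matrix yields continuous functions $\theta_{ij}$, supported in $\supp\theta$, with $\sum_i\theta_{ij}(s)\,c_k(s+\varrho_i)^{n-1-k}=\delta_{jk}\theta(s)$. Therefore
\[
\psi_j(g;\theta)=\sum_{i=1}^n\Psi\big(g(|\cdot|-\varrho_i);\theta_{ij}(|\cdot|-\varrho_i)\big),
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Proposition~\ref{prop:extension} proves the first assertion and shows that all functionals of the stated form are invariant. The $\Lambda_j\psi_j$ vanish on constant functions, so $\zeta$ is unique. The $\psi_j$ are then unique by Lemma~\ref{lem:inversion}.

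Let $\Psi$ be rigid motion invariant. On constants, $\Psi(c)=\zeta(c)\,dx$ with $\zeta$ continuous. After subtracting $\zeta(f)\,dx$, we may assume that $\Psi$ vanishes on constants. By Proposition~\ref{prop:approx}, $\Phi_{P_k}\to\Psi$ for smooth $G_n$-invariant functions $P_k(t,y,A)$. Evaluation on constants shows that $P_k(t,0,0)\to0$ locally uniformly. Subtracting this function, we may assume that $P_k(t,0,0)=0$.

Next we cut off $P_k$ near $y=0$. For smooth convex $f$, the map $x\mapsto x+\nabla f(x)/\delta$ is injective, so
\[
\sum_{i=0}^n\delta^{-i}\int_{B_k\cap\{|\nabla f|\le\delta\}}e_i(D^2f)\,dx\le\vol(B_{k+1}).
\]
Every $i$-minor of a matrix $A\ge0$ is bounded in absolute value by $e_i(A)$. Hence, if $\delta\le1$ and $|f|\le k$ on a ball $B\subset B_k$, then
\[
\int_{B\cap\{|\nabla f|\le\delta\}}|P_k(f,\nabla f,D^2f)|\,dx\le C_k\delta,
\]
where $C_k$ depends only on $k$ and $P_k$. Here the term of degree $0$ in $A$ is $O(\delta)$ because $P_k(t,0,0)=0$. Choose $\delta_k\le1$ with $C_k\delta_k\le1/k$. Multiply $P_k$ by a smooth radial function of $y$ with values in $[0,1]$ that vanishes near $0$ and equals $1$ for $|y|\ge\delta_k$. By the last estimate and the density of smooth functions, we still have $\Phi_{P_k}\to\Psi$.

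Since $G_n$ is transitive on the sphere, Lemma~\ref{lem:invariants} now shows that $\Phi_{P_k}=\sum_j\Lambda_j\psi_{j,k}$ with $\psi_{j,k}$ elementary. By Lemma~\ref{lem:inversion}, each sequence $(\psi_{j,k})_k$ is Cauchy. By Lemma~\ref{lem:BS} it has a limit $\psi_j$, which lies in $\LV_+$. Proposition~\ref{prop:extension} gives $\Psi=\sum_j\Lambda_j\psi_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $\Psi_d(f)$ be the coefficient of $c^d$ in $\Psi(f+c)$. It is a fixed linear combination of $\Psi(f),\dots,\Psi(f+d)$, so $\Psi_d$ is a rigid motion invariant element of $\LV(\R^n)$. It is invariant under the addition of constants. By Lemma~\ref{lem:BS}, the functional $f\mapsto\Psi(f)-f^d\Psi_d(f)$ is continuous, and it has degree at most $d-1$ in $c$. By induction, it suffices to treat $d=0$. The maps $\Lambda_j$ commute with the addition of constants. By the uniqueness in Theorem~\ref{thm:rigid}, it remains to determine the $\psi\in\LV_+$ with $\psi(g+c)=\psi(g)$.

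First let $a$ and $V$ be as in the statement. If $g_k\to g$, then $g_k'\to g'$ almost everywhere and locally boundedly, and the functions $V\circ g_k'$ have locally uniformly bounded variation. Hence $g\mapsto a(g')\,ds+(V\circ g')'$ is continuous. It belongs to $\LV_+$ and has the required invariance.

Conversely, let $\psi$ have this invariance. Its value on an affine function of slope $r$ is $a(r)\,ds$, where $a$ is continuous and vanishes for $r\le0$. Subtract $a(g')\,ds$. By locality and invariance, there is then a continuous function $b$ such that
\[
\psi(g)=\sum_sb(g'(s-),g'(s+))\,\delta_s
\]
for piecewise affine $g$. Letting two kinks merge gives $b(r_1,r_2)+b(r_2,r_3)=b(r_1,r_3)$ for $r_1\le r_2\le r_3$. Thus $b(r_1,r_2)=V(r_2)-V(r_1)$ for a unique continuous $V$ vanishing on $(-\infty,0]$. The points of any partition of $[0,R]$ are the slopes of some $g\in\cC_R$ with all kinks in $(0,1)$. By Lemma~\ref{lem:BS}, $V$ has bounded variation on $[0,R]$. Finally, $\psi(g)=(V\circ g')'$ holds for piecewise affine $g$, and so for all $g$ by continuity.
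\end{proof}

\subsection{Translation invariant curvature measures}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Let $\Gamma$ be a translation invariant curvature measure on $\R^{n+1}$. The measure $\Gamma(K)$ is supported in $K$ \cite[Section~3]{SW}. By locality and translation invariance, its restriction to the interior of $K$ is a multiple of Lebesgue measure, with a factor independent of $K$. This part is a smooth curvature measure of degree $n+1$. After subtracting it, we may assume that $\Gamma(K)$ is always supported in $\partial K$.

For $g\in\GL(n+1,\R)$ let $(g\Gamma)(K;\phi)=\Gamma(g^{-1}K;\phi\circ g)$. By the Banach--Steinhaus theorem, this is jointly continuous in $g$, $K$ and $\phi\in C_0(\R^{n+1})$. For a smooth compactly supported probability density $\rho$ with respect to Haar measure, put
\[
\Gamma_\rho=\int\rho(g)\,g\Gamma\,dg.
\]
This is a translation invariant curvature measure, and it has the same degree as $\Gamma$ if $\Gamma$ is homogeneous. By joint continuity, $\Gamma_\rho\to\Gamma$ as $\supp\rho$ shrinks to the identity. We show that $\Gamma_\rho$ is smooth.

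Choose orthonormal coordinates $(x,t)\in\R^n\times\R$ and let $f\in\Conv_n$. For large closed balls $D$, the restrictions of $\Gamma(D\cap\epi f)$ to the interior of $D$ are compatible by locality. They define a Radon measure on the graph of $f$. Let $\Psi^\Gamma(f)$ be its projection to $\R^n$. If $f_k\to f$, then $D\cap\epi f_k\to D\cap\epi f$ in the Hausdorff metric for large $D$. Hence $\Psi^\Gamma\in\LV(\R^n)$. This functional is invariant under translations and under the addition of constants.

The shear $h_v(x,t)=(x,t+\langle v,x\rangle)$ maps $\epi f$ to $\epi(f+\langle v,\cdot\rangle)$ and preserves the projection. Therefore
\[
\Psi^{\Gamma_\rho}(f+c+\langle v,\cdot\rangle;\phi)=\Psi^{h_v^{-1}\Gamma_\rho}(f;\phi)=\int\rho(h_vg)\,\Psi^{g\Gamma}(f;\phi)\,dg.
\]
The right side is smooth in $(c,v)$. By Theorem~\ref{thm:translation}, $\Psi^{\Gamma_\rho}=\Phi_P$ with $P$ smooth and independent of $x$. By uniqueness, $P$ is also independent of $t$.

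Write $P=\sum p_i(y)m_i$, and let $\tau_i$ be the forms from the proof of Proposition~\ref{prop:PhiP}. The map $y\mapsto(y,-1)/\sqrt{1+|y|^2}$ is a diffeomorphism onto the open lower hemisphere $U$. It turns $\pm\sum p_i(y)\tau_i$ into a smooth translation invariant $n$-form $\omega_U$ on $\R^{n+1}\times U$, where the sign is chosen to match the orientation of the normal cycle.

Let $K$ have smooth boundary. Near a boundary point with outer normal in $U$, the body $K$ agrees with the epigraph of some $f\in\Conv_n$ that is smooth near the corresponding point. By Proposition~\ref{prop:PhiP}(1), the restriction of $\Gamma_\rho(K)$ to the set of such boundary points is given by integrating $\omega_U$ over $\mathrm{nc}(K)$.

The coordinates were arbitrary, so such a form exists for every open hemisphere. Take a smooth partition of unity $(\chi_U)$ subordinate to a finite cover of $S^n$ by open hemispheres, and put $\omega=\sum_U\chi_U\omega_U$. Then
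\[
\Gamma_\rho(K;\phi)=\int_{\mathrm{nc}(K)}\phi\,\omega
\]
for every $K$ with smooth boundary. Both sides are continuous in $K$ (for the right side, see \cite[Section~2.1]{SW}), so the identity holds for all convex bodies.
\end{proof}

\end{document}
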